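# An elementary proof of the Euclidean factor theorem for CAT(0) lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of all five parts of the Euclidean factor theorem of Caprace and Monod. It uses basic CAT(0) geometry, Haar measure and van Dantzig's theorem. It does not use the structure theory of CAT(0) isometry groups, Hilbert's fifth problem, semisimple groups, Tits geometry or Bieberbach's theorem. The proof also removes the cocompactness hypothesis from the last part of the theorem.

## 1. Introduction

An isometric action on a CAT(0) space is *minimal* if the only non-empty closed convex invariant subset is the whole space. A group Γ *commensurates* a group $H$ if $H\cap\gamma H\gamma^{-1}$ has finite index in $H$ for all $\gamma\in\Gamma$.

**Theorem 1.** *Let $X$ be a proper CAT(0) space, $G<\operatorname{Is}(X)$ a closed subgroup acting minimally and cocompactly, and $\Gamma<G$ any lattice. Let $E\cong\mathbf R^n$ be the maximal Euclidean factor of $X$.*

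**(i)** *Γ commensurates a subgroup isomorphic to $\mathbf Z^n$, and $n$ is the largest such rank. Every commensurated abelian subgroup of Γ acts properly on $E$.*

*Assume now that Γ is finitely generated.*

**(ii)** *If Γ virtually normalises a free abelian subgroup of rank $k$, then Γ virtually splits as $\mathbf Z^k\times\Gamma'$. There is a corresponding invariant decomposition $X\cong\mathbf R^k\times X'$. The projection of $\mathbf Z^k$ to $\operatorname{Is}(X')$ is trivial, and that of $\Gamma'$ is discrete.*

**(iii)** *If the projection of Γ to $\operatorname{Is}(E)$ is virtually abelian, then Γ virtually splits as $\mathbf Z^n\times\Gamma'$.*

**(iv)** *If Γ is residually finite, then Γ virtually splits as $\mathbf Z^n\times\Gamma'$.*

**(v)** *For some $k\ge0$ there are a virtual splitting and a decomposition as in (ii) such that every $\Gamma'$-orbit in $\partial X'$ is infinite.*

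### Previous results

Theorem 1 is due to Caprace and Monod [CM19, Theorem 2], who assume in (v) that Γ is cocompact. It extends Eberlein's theorem for closed manifolds [E]. It also corrects a statement of [CM09b] that was disproved by Leary and Minasyan [LM].

To my knowledge, the proof in [CM19] is the only one available in this generality. Its text is short, but it rests on the main results of three long papers [CM09a, CM09b, CM13]. Cavallucci's later analogue of (i) for totally disconnected groups [C] uses the same structure theory.

### What is new

The proof below replaces both the argument of [CM19] and the theory behind it. No result of the four Caprace–Monod papers is assumed.

| Step | Input in [CM19] | Replacement here |
|---|---|---|
| Existence of $\mathbf Z^n$ | The structure theorem of [CM09a], hence Hilbert's fifth problem; lattices in Lie groups | Pigeonhole and boundedly many commutators (§3) |
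| Minimality and fixed points at infinity | Geometric Borel density [CM09b]; the unimodularity theorem of [CM13], based on Levi decompositions | Two averaging arguments (§4) |
| Upper bound on the rank | De Rham decomposition; classical Borel density; centres in finite-dimensional Tits boundaries [BL] | Packing and convexity (§5) |
| Parts (iii) and (v) | Separate arguments using the above, the structure of locally compact abelian groups, and [CM13, Proposition K] | One linear algebra argument (§6) |

The two main new ingredients are Proposition 2 and Lemma 3. Proposition 2 is a Bieberbach theorem for lattices in $\operatorname{Is}(\mathbf R^n)\times D$, where $D$ is an arbitrary locally compact group. Lemma 3 says that equivariant 1-Lipschitz maps preserve distances. We also obtain (v) for non-uniform lattices. Borrowed ideas are credited where they occur.

## 2. Standard facts and notation

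We use freely the basic properties of convex sets, projections, rays and Busemann functions [BH, II.2 and II.8]. We also use the following facts. All spaces in them are proper CAT(0) spaces.

**(F1)** [BH, II.6.15] One has $X=E\times Y$, where $Y$ has no factor $\mathbf R$, and $\operatorname{Is}(X)=\operatorname{Is}(E)\times\operatorname{Is}(Y)$. The isometries with constant displacement function are exactly the translations of the factor $E$.

**(F2)** [BH, II.2.12–14] If a line ℓ stays at bounded distance from a closed convex set, then its projection to that set is a parallel line. The union of all lines parallel to ℓ is closed and convex, and has a factor $\mathbf R$.

**(F3)** [S, §§4 and 6] A bounded measurable map $u$ from a probability space to $X$ has a *barycentre* $\operatorname{bar}u$, the unique minimiser of $x\mapsto\int d(x,u)^2$. For continuous convex $f$,
$$f(\operatorname{bar}u)\le\int f\circ u,\qquad\text{and}\qquad d(\operatorname{bar}u,\operatorname{bar}u')\le\int d(u,u').$$

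**(F4)** [HR, 7.7] (van Dantzig) In a totally disconnected locally compact group, every identity neighbourhood contains a compact open subgroup.

The group $\operatorname{Is}(X)$ is locally compact and acts properly on $X$. In Theorem 1 we may assume $G=\operatorname{Is}(X)$, by standard facts on Haar measure [R, Chapter I]. Indeed, $G$ is unimodular because it contains a lattice. So the compact space $\operatorname{Is}(X)/G$ has a non-zero relatively invariant Radon measure, which is invariant because it is finite. Hence Γ is a lattice in $\operatorname{Is}(X)$.

Finite index subgroups of Γ are again lattices, so everything proved about Γ applies to them.

Subscripts denote projections to direct factors. If $g$ acts isometrically on $\mathbf R^n$, we write its action as $x\mapsto\rho(g)x+\tau(g)$. We put $r(g)=\|\rho(g)-1\|$, using the operator norm. Commutators are $[g,h]=ghg^{-1}h^{-1}$.

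## 3. Existence of translations

**Proposition 2.** *Let $D$ be a locally compact group, Γ a lattice in $L=\operatorname{Is}(\mathbf R^n)\times D$, and $U$ an identity neighbourhood in $D$. Then the set*
$$\{\tau(\gamma):\ \gamma\in\Gamma,\ \rho(\gamma)=1,\ \gamma_D\in U\}$$
*spans $\mathbf R^n$.*

Pigeonhole and iterated commutators are the classical tools for Bieberbach's theorem; see [B]. The difficulty here is that long iterated commutators might escape to infinity in $D$. A polynomial bound in the pigeonhole step lets us stop after a bounded number of commutators, so no information on $D$ is needed.

*Proof.* We may assume that $U$ is compact.

**Step 1.** *There is an integer $N\geq 1$ such that, for every $0<\varepsilon\le\frac12$ and every vector $v$ with $|v|\ge1$, there are $\gamma\in\Gamma$ and an integer $1\le m\le\varepsilon^{-N}$ with*
$$\gamma_D\in U,\qquad r(\gamma)\le\varepsilon,\qquad|\tau(\gamma)-mv|\le\varepsilon\,|mv|.\tag{1}$$

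Choose an open identity neighbourhood $U_0\subset D$ with $U_0^{-1}U_0\subset U$. Put
$$\Omega_\varepsilon=\{g\in L:\ r(g)<\varepsilon/3,\ |\tau(g)|<\varepsilon/3,\ g_D\in U_0\}.$$
Left translation by $\operatorname{Is}(\mathbf R^n)$ preserves $\|\rho(g)-\rho(h)\|$ and $|\tau(g)-\tau(h)|$. Since $(\rho,\tau)$ takes values in $\mathbf R^{n^2+n}$, the set $\Omega_1$ is covered by $O(\varepsilon^{-n^2-n})$ left translates of $\Omega_\varepsilon$. So for a suitable $N$ and all $\varepsilon\le\frac12$, the image of $\Omega_\varepsilon$ in the probability space $L/\Gamma$ has measure at least $\varepsilon^N$.

Let $t\in\operatorname{Is}(\mathbf R^n)$ be the translation by $v$. The images of the sets $t^i\Omega_\varepsilon$, for $0\le i\le\varepsilon^{-N}$, cannot be pairwise disjoint. Hence Γ contains an element $\gamma=h^{-1}t^mg$ with $g,h\in\Omega_\varepsilon$ and $1\le m\le\varepsilon^{-N}$. It satisfies (1), because
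$$\rho(\gamma)=\rho(h)^{-1}\rho(g),\qquad \tau(\gamma)=\rho(h)^{-1}\big(mv+\tau(g)-\tau(h)\big).$$

**Step 2.** *For $\gamma,\delta\in L$ and $\delta'=[\gamma,\delta]$,*
$$r(\delta')\le2r(\gamma)r(\delta),\qquad\big|\tau(\delta')-(\rho(\gamma)-1)\tau(\delta)\big|\le r(\delta')|\tau(\delta)|+r(\delta)|\tau(\gamma)|.\tag{2}$$

With $A=\rho(\gamma)$ and $B=\rho(\delta)$, these inequalities follow from the identities
$$AB-BA=(A-1)(B-1)-(B-1)(A-1),$$
$$\tau(\delta')=(A-[A,B])\,\tau(\delta)+(1-ABA^{-1})\,\tau(\gamma).$$

**Step 3.** Fix a unit vector $v$. For each ε choose γ and $m$ as in (1). We claim that $\rho(\gamma)=1$ when ε is small enough. This proves the proposition, since $\tau(\gamma)/m\to v$ as $\varepsilon\to0$.

Suppose instead that $\theta:=r(\gamma)>0$ along a sequence $\varepsilon\to0$. Note that $\theta\le\varepsilon$. The operator $M=\rho(\gamma)-1$ is normal and has norm θ. So a unit eigenvector $u$ of $M^*M$ with eigenvalue $\theta^2$ satisfies $|M^ju|=\theta^j$ for all $j$.

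Apply Step 1 again, with θ in place of ε and $\theta^{-N-1}u$ in place of $v$. This gives $\delta_0\in\Gamma$ and a number $R$ with
$$(\delta_0)_D\in U,\qquad r(\delta_0)\le\theta,\qquad|\tau(\delta_0)-Ru|\le\theta R,\qquad\theta^{-N-1}\le R\le\theta^{-2N-1}.$$
In particular $|\tau(\gamma)|\le2\varepsilon^{-N}\le2\theta^{-N}\le2\theta R$.

Put $\delta_{j+1}=[\gamma,\delta_j]$. By induction, with constants depending only on $j$,
$$r(\delta_j)=O(\theta^{j+1}),\qquad\tau(\delta_j)=RM^ju+O(R\theta^{j+1}).$$
Indeed, in passing from $j$ to $j+1$, the two error terms in (2) are $O(\theta^{j+2})\cdot O(R)$ and $O(\theta^{j+1})\cdot2\theta R$.

Now fix $j=2N+2$, so that $R\theta^j\le\theta$. Then $|\tau(\delta_j)|=R\theta^j(1+O(\theta))$ tends to $0$ and is eventually non-zero. Thus $\delta_j$ takes infinitely many values as $\varepsilon\to0$.

On the other hand, $(\delta_j)_D$ is a word of fixed length in $U^{\pm1}$. So $\delta_j$ stays in a compact subset of $L$. This contradicts the discreteness of Γ. ∎

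## 4. Minimality and fixed points at infinity

From now on $X=E\times Y$ and $\Gamma<G=\operatorname{Is}(X)$ are as in Theorem 1. Let μ be the invariant probability measure on $G/\Gamma$. It has full support.

**Lemma 3.** *Every $G$-equivariant 1-Lipschitz map $Q:X\to X$ preserves distances.*

*Proof.* The map $Q$ induces a 1-Lipschitz self-map $\bar Q$ of the compact metric space $\bar X=G\backslash X$. By compactness, $\bigcap_k\bar Q^k(\bar X)$ is non-empty and closed, and $\bar Q$ maps it onto itself. Its preimage $Z=\bigcap_kQ^k(X)$ is therefore non-empty, closed and $G$-invariant, and $Q(Z)=Z$.

Let $x,y\in Z$. Choose $x_k,y_k\in Z$ with $Q^kx_k=x$ and $Q^ky_k=y$. For every $\varepsilon>0$ there are $j<k$ such that $(x_j,y_j)$ and $(x_k,y_k)$ are ε-close in $\bar X^2$. Applying $Q^k$ and putting $m=k-j$, we get:
$$(Q^mx,Q^my)\text{ is }\varepsilon\text{-close to }(x,y)\text{ in }\bar X^2\text{ for some }m\ge1.\tag{3}$$

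Fix $R>d(x,y)$ and define
$$\varphi(p,q)=\int_G\max\{R-d(gp,q),\,0\}\,dg.$$
This function is finite and continuous because the action is proper. It descends to $\bar X^2$ because $G$ is unimodular.

Replacing $(p,q)$ by $(Qp,Qq)$ does not decrease the integrand. Hence
$$\varphi(x,y)\le\varphi(Qx,Qy)\le\varphi(Q^mx,Q^my)\qquad(m\ge1),$$
and (3) forces $\varphi(x,y)=\varphi(Qx,Qy)$. The two continuous integrands therefore agree everywhere. At $g=1$ this gives $d(Qx,Qy)=d(x,y)$.

So $Q$ preserves distances on $Z$. In particular $d(x_k,y_k)=d(x,y)$, and the 1-Lipschitz map $Q^k$ must send the segment $[x_k,y_k]$ onto $[x,y]$. This holds for all $k$, so $[x,y]\subset Z$. Thus $Z$ is convex, and $Z=X$ by minimality. ∎

The next statement is essentially known from [CM09b] and [CM13, Theorems L and M]. The idea of averaging a distance function over $G/\Gamma$ comes from [CM09b, §2].

**Proposition 4.** *(a) Γ acts minimally on $X$. (b) Every Γ-fixed point of $\partial X$ lies in $\partial E$.*

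*In particular, Γ acts minimally on $Y$ and fixes no point of $\partial Y$.*

*Proof.* (a) Let $C\subset X$ be non-empty, closed, convex and Γ-invariant. The function $f=\sqrt{1+d(\cdot,C)^2}$ is convex, 1-Lipschitz and Γ-invariant. Fix $o\in X$ and define a continuous convex function by
$$F(x)=\int_{G/\Gamma}\big(f(g^{-1}x)-f(g^{-1}o)\big)\,d\mu(g\Gamma).$$
If $f$ is replaced by $\min(f,k)$, the two terms can be integrated separately, and the result is $G$-invariant. The integrands are bounded by $d(x,o)$, so letting $k\to\infty$ shows that $F$ is $G$-invariant. By minimality, applied to its sublevel sets, $F$ is constant.

Let $x\in X$, let $p$ be its projection to $C$, and let $m$ be the midpoint of $[x,p]$. The function $f(g^{-1}x)+f(g^{-1}p)-2f(g^{-1}m)$ on $G/\Gamma$ is continuous and non-negative, and has integral $0$. So it vanishes at $g=1$. Since $t\mapsto\sqrt{1+t^2}$ is strictly convex, this forces $d(x,C)=0$.

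(b) Suppose that Γ fixes $\xi\in\partial X$. Let $Px$ be the point at distance $1$ from $x$ on the ray from $x$ to ξ. The map $P$ commutes with Γ. It is 1-Lipschitz, since the distance between asymptotic rays is non-increasing.

The map $P_g=gPg^{-1}$ depends only on $g\Gamma$. Define
$$Qx=\operatorname{bar}\,(g\Gamma\mapsto P_gx).$$
Then $Q$ is $G$-equivariant, because μ is invariant. By (F3),
$$d(Qx,Qy)\le\int_{G/\Gamma} d(P_gx,P_gy)\,d\mu\le d(x,y).$$
Lemma 3 gives equality. The integrand is continuous and at most $d(x,y)$, so $d(Px,Py)=d(x,y)$.

Thus $P(X)$ is closed, convex and Γ-invariant, and $P$ is surjective by (a). So $P$ is an isometry with constant displacement. By (F1) it is a translation of $E$, and therefore $\xi\in\partial E$. ∎

## 5. Commensurated abelian groups

Fix $o\in Y$. For $\xi\in\partial Y$, let $b_\xi$ be the Busemann function with $b_\xi(o)=0$. It is convex and 1-Lipschitz, and decreases at unit speed along rays to ξ.

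The next lemma replaces the centre theorems of [FNS] and [BL]. The second half of its proof is the standard uniqueness of a direction of steepest descent; compare [KLM].

**Lemma 5.** *Let $S\subset\partial Y$ be non-empty. Suppose that for all $\xi,\eta\in S$, the function $b_\xi$ is non-increasing along every ray to η. Then the stabiliser of $S$ in $\operatorname{Is}(Y)$ fixes a point of $\partial Y$.*

*Proof.* The function $f=\sup_{\xi\in S}b_\xi$ is convex and 1-Lipschitz, and $f(o)=0$. Since $Y$ is proper and cocompact, there is $N$ such that every $\frac12$-separated subset of a closed unit ball has at most $N$ points.

Let $x\in Y$, and consider the points at distance $1$ from $x$ on the rays from $x$ to $S$. Choose a maximal $\frac12$-separated subset of these points, and let $x'$ be its barycentre. For each $\xi\in S$, we have $b_\xi\le b_\xi(x)$ at all the chosen points. By maximality, $b_\xi\le b_\xi(x)-\frac12$ at one of them. So (F3) gives
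$$d(x,x')\le1,\qquad f(x')\le f(x)-\frac1{2N}.$$
Iterating, we obtain
$$s:=\limsup_{d(o,x)\to\infty}\frac{-f(x)}{d(o,x)}\in(0,1].$$

Call $\zeta\in\partial Y$ *optimal* if it is the limit of a sequence realising this upper limit. Optimal points exist because $Y\cup\partial Y$ is compact. An isometry $g$ preserving $S$ satisfies $|f\circ g-f|\le d(o,go)$, so it permutes the optimal points. It remains to show that there is only one.

By convexity, the ray $c$ from $o$ to an optimal point satisfies $f(c(t))\le-st$ for all $t$. Suppose that $c\neq c'$ are two such rays. Then $d(c(t),c'(t))\ge2\kappa t$ for some $\kappa\in(0,1)$ and all large $t$. By convexity and the CAT(0) inequality, the midpoint $m_t$ of $c(t)$ and $c'(t)$ satisfies
$$f(m_t)\le-st,\qquad d(o,m_t)\le t\sqrt{1-\kappa^2}.$$
The first inequality implies $d(o,m_t)\to\infty$. Together they contradict the definition of $s$. ∎

The next proposition plays the role of [CM19, Proposition 4]. Its division into two cases goes back to [AB]. The parallel set argument in the first case is familiar for cocompact groups; see [CS].

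**Proposition 6.** *An abelian group $H<\operatorname{Is}(Y)$ commensurated by $\Gamma_Y$ fixes a point of $Y$. If $\Gamma_Y$ normalises $H$, then $H$ is trivial.*

*Proof.* The second assertion follows from the first, by applying minimality to the fixed set of $H$.

Any two orbits of commensurable groups are at finite Hausdorff distance. So are their closed convex hulls, because closed neighbourhoods of convex sets are convex. Hence:

(∗) If $C$ is the closed convex hull of an $H$-orbit and $\gamma\in\Gamma$, then $C$ and $\gamma C$ are at finite Hausdorff distance.

Let $C$ be the closed convex hull of $Ho$. Consider the family of non-empty closed convex $H$-invariant subsets of $C$.

*Case 1: the family has a minimal member $F$.* The displacement function of each $h\in H$ is convex and $H$-invariant, hence constant on $F$. By (F1), $H$ acts on $F$ by translations of its Euclidean factor. By minimality, $F$ is a flat and is the closed convex hull of an $H$-orbit.

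Suppose that $F$ contains a line ℓ. By (∗) and (F2), every flat $\gamma F$ contains a line parallel to ℓ, and so is a union of such lines. The union of all parallels to ℓ therefore contains the closed convex hull of $\Gamma F$, which is $Y$ by Proposition 4. Then $Y$ has a factor $\mathbf R$, a contradiction. So $F$ is a point, fixed by $H$.

*Case 2: there is no minimal member.* By Zorn's lemma, some chain in the family has empty intersection. By properness, there are members $C_i$ with $d(o,C_i)\to\infty$. Let $p_i$ be the projection of $o$ to $C_i$. After passing to a subsequence, $p_i\to\xi\in\partial C$.

For $h\in H$, the point $hp_i$ is the projection of $ho$ to $C_i$. Thus
$$d(hp_i,p_i)\le d(ho,o),\qquad d(ho,p_i)\ge d(ho,hp_i)=d(o,p_i).$$
The first inequality shows that $H$ fixes ξ, so $h\mapsto b_\xi(ho)$ is a homomorphism to $\mathbf R$. The second shows that this homomorphism is non-negative, hence zero. So $b_\xi\le0$ on $C$, and the set
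$$S=\{\eta\in\partial C:\ b_\eta\text{ is bounded above on }C\}$$
is non-empty. By (∗), it is Γ-invariant.

A ray to a point of $S$ stays at bounded distance from $C$. For $\eta\in S$, the convex function $b_\eta$ is therefore bounded above on this ray, hence non-increasing. Lemma 5 now gives a Γ-fixed point in $\partial Y$. This contradicts Proposition 4, so Case 2 does not occur. ∎

## 6. Proof of Theorem 1

### Part (i)

Let $T=\{\gamma\in\Gamma:\rho(\gamma)=1\}$, a normal subgroup of Γ. Let $J$ be the closure of $T_Y$ in $\operatorname{Is}(Y)$. Then $\Gamma_Y$ normalises $J$.

Since Γ is discrete, there is an identity neighbourhood $U_1\subset\operatorname{Is}(Y)$ with $\Gamma\cap(\{1\}\times U_1)=\{1\}$. Choose an open identity neighbourhood $U\subset U_1$ such that $[g,h]\in U_1$ for all $g,h\in U$.

If $a,b\in T$ and $a_Y,b_Y\in U$, then $[a,b]\in\{1\}\times U_1$, so $a$ and $b$ commute. By density, the elements of $J\cap U$ commute. They generate an open abelian subgroup of $J$, so the identity component $J^\circ$ is abelian. By Proposition 6, $J^\circ$ is trivial.

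By (F4), $J$ has a compact open subgroup $K\subset U$. Put
$$\Lambda=\{a\in T:\ a_Y\in K\}.$$
Any two compact open subgroups of $J$ are commensurable, so Γ commensurates Λ. The homomorphism $\tau:\Lambda\to E$ is injective because $K\subset U_1$. Its image is discrete because $K$ is compact. The image spans $E$ by Proposition 2, because $K$ is open in $J$. In summary:
$$\Lambda\text{ is commensurated},\quad\rho(\Lambda)=1,\quad\tau\text{ maps }\Lambda\text{ isomorphically onto a lattice of }E.\tag{4}$$
In particular $\Lambda\cong\mathbf Z^n$.

Now let $H<\Gamma$ be any commensurated abelian subgroup. By Proposition 6, it fixes a point $y\in Y$. For each $h\in H$, choose $a\in\Lambda$ such that $\tau(ah)=\tau(a)+\tau(h)$ lies in a fixed bounded fundamental domain for $\tau(\Lambda)$. We also have $(ah)_Y\,y\in Ky$. So the elements $ah$ move the point $(0,y)$ a bounded distance, and they form a finite set.

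Therefore $H\cap\Lambda$ has finite index in $H$. It follows that $H$ acts properly on $E$ and has rank at most $n$. ∎

For the rest of the proof, Γ is finitely generated.

### Part (ii)

Replace Γ by the normaliser of the given subgroup. Then (ii) follows from the next lemma, whose splitting step is the same as in [CM19].

**Lemma 7.** *Every abelian normal subgroup $H$ of Γ is a discrete group of translations of $E$, acting trivially on $Y$. Let $W\subset E$ be its span, so that $H\cong\mathbf Z^{\dim W}$, and let $X'=W^\perp\times Y$. Then Γ preserves the decomposition $X=W\times X'$, and has a finite index subgroup $H\times\Gamma'$ such that $\Gamma'$ acts properly on $X'$.*

*Proof.* By Proposition 6, $H_Y=1$. For $h\in H$ and $a\in\Lambda$, the commutator $[h,a]$ translates $E$ by $(\rho(h)-1)\tau(a)$. It lies in $H$, so it commutes with $h$. Thus $(\rho(h)-1)^2\tau(a)=0$ for all $a\in\Lambda$. Since $\tau(\Lambda)$ spans $E$ and $\rho(h)$ is orthogonal, $\rho(h)=1$. This proves the first assertion.

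The group $\rho(\Gamma)$ preserves the lattice $H\subset W$. So it preserves $W$ and $W^\perp$, and acts on $W$ through a finite group. Hence a finite index subgroup $\Gamma_1\supset H$ acts on $W$ by translations, through a homomorphism $\pi:\Gamma_1\to W$. The group $H$ is central in $\Gamma_1$, and π is the identity on $H$.

The abelian group $\pi(\Gamma_1)$ is finitely generated, so it has a finite index subgroup of the form $H\oplus H'$. Put $\Gamma'=\pi^{-1}(H')$. Then $\pi^{-1}(H\oplus H')=H\times\Gamma'$ has finite index in Γ.

Finally, consider the elements $\gamma\in\Gamma'$ that move a base point of $X'$ by at most a given distance. Since $H$ is cocompact on $W$, each has a multiple $h\gamma$, with $h\in H$, that moves a base point of $X$ a uniformly bounded distance. There are finitely many such $h\gamma$, and each determines γ. So $\Gamma'$ acts properly on $X'$. ∎

### Parts (v) and (iii)

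Let $W\subset E$ be the subspace of vectors with finite $\rho(\Gamma)$-orbit. It is unchanged when Γ is replaced by a finite index subgroup. We may therefore assume that $W$ is exactly the space of $\rho(\Gamma)$-fixed vectors.

Take Λ as in (4), and let Σ be a finite generating set of Γ. The subgroup
$$\Lambda_0=\Lambda\cap\bigcap_{s\in\Sigma}s^{-1}\Lambda s$$
has finite index in Λ. For $a\in\Lambda_0$ and $s\in\Sigma$,
$$sas^{-1}\in\Lambda,\qquad\tau(sas^{-1})=\rho(s)\tau(a).\tag{5}$$
So each $\rho(s)$ has a rational matrix in a basis of $\tau(\Lambda)$, and $W=\bigcap_{s\in\Sigma}\ker(\rho(s)-1)$ is a rational subspace. Hence $W$ is spanned by $\tau(H)$, where
$$H=\{a\in\Lambda_0:\ \tau(a)\in W\}.$$
By (5) and the injectivity of τ on Λ, the group $H$ is central in Γ. Lemma 7 gives a finite index subgroup $H\times\Gamma'$ and a decomposition $X=W\times X'$ as in (ii), with $k=\dim W$.

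Suppose that $\xi\in\partial X'$ has a finite $\Gamma'$-orbit. Since $H$ acts trivially on $X'$, a finite index subgroup of Γ fixes ξ. By Proposition 4(b), $\xi\in\partial E\cap\partial X'=\partial W^\perp$. Then a unit vector of $W^\perp$ has a finite $\rho(\Gamma)$-orbit, contrary to the definition of $W$. This proves (v).

If $\Gamma_E$ is virtually abelian, then a finite index subgroup of $\Gamma_E$ commutes with a finite index subgroup of the translation lattice $\Lambda_E$. So $W=E$ and $k=n$. This proves (iii). ∎

### Part (iv)

As in [CM19], let $B$ be the closure of Λ in the profinite topology of Γ. This topology is Hausdorff, so $B$ is abelian. We find a normal subgroup of Γ inside $B$ by the argument of [CKRW], which we give in full.

Let Σ be a finite symmetric generating set of Γ, and let $s\in\Sigma$. Since Λ is commensurated, finitely many cosets of the closed subgroup $B\cap s^{-1}Bs$ cover Λ. They therefore cover $B$. Being closed and of finite index, $B\cap s^{-1}Bs$ is open in $B$.

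Hence Γ has a finite index normal subgroup Δ with $B\cap\Delta\subset s^{-1}Bs$ for all $s\in\Sigma$. This gives $s(B\cap\Delta)s^{-1}\subset B\cap\Delta$ for all $s\in\Sigma$, so $B\cap\Delta$ is an abelian normal subgroup of Γ. It contains $\Lambda\cap\Delta$, whose translation vectors span $E$. Lemma 7 applies with $W=E$ and proves (iv). ∎

## References

[AB] S. Adams, W. Ballmann, *Amenable isometry groups of Hadamard spaces*, Math. Ann. 312 (1998).

[B] P. Buser, *A geometric proof of Bieberbach's theorems on crystallographic groups*, Enseign. Math. 31 (1985).

[BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[BL] A. Balser, A. Lytchak, *Centers of convex subsets of buildings*, Ann. Global Anal. Geom. 28 (2005).

[C] N. Cavallucci, *GH-convergence of CAT(0)-spaces: stability of the Euclidean factor*, arXiv:2309.14762.

[CKRW] P.-E. Caprace, P. Kropholler, C. Reid, J. Wilson, *On the residual and profinite closures of commensurated subgroups*, Math. Proc. Cambridge Philos. Soc. 169 (2020).

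[CM09a] P.-E. Caprace, N. Monod, *Isometry groups of non-positively curved spaces: structure theory*, J. Topol. 2 (2009).

[CM09b] P.-E. Caprace, N. Monod, *Isometry groups of non-positively curved spaces: discrete subgroups*, J. Topol. 2 (2009).

[CM13] P.-E. Caprace, N. Monod, *Fixed points and amenability in non-positive curvature*, Math. Ann. 356 (2013).

[CM19] P.-E. Caprace, N. Monod, *Erratum and addenda to "Isometry groups of non-positively curved spaces: discrete subgroups"*, arXiv:1908.10216.

[CS] N. Cavallucci, A. Sambusetti, *Finiteness of CAT(0) group actions*, arXiv:2304.10763.

[E] P. Eberlein, *Euclidean de Rham factor of a lattice of nonpositive curvature*, J. Differential Geom. 18 (1983).

[FNS] K. Fujiwara, K. Nagano, T. Shioya, *Fixed point sets of parabolic isometries of CAT(0)-spaces*, Comment. Math. Helv. 81 (2006).

[HR] E. Hewitt, K. Ross, *Abstract harmonic analysis I*, Springer, 1963.

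[KLM] M. Kapovich, B. Leeb, J. Millson, *Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity*, J. Differential Geom. 81 (2009).

[LM] I. Leary, A. Minasyan, *Commensurating HNN extensions: nonpositive curvature and biautomaticity*, Geom. Topol. 25 (2021).

[R] M. S. Raghunathan, *Discrete subgroups of Lie groups*, Springer, 1972.

[S] K.-T. Sturm, *Probability measures on metric spaces of nonpositive curvature*, Contemp. Math. 338 (2003).
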